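# Exact rogue waves from solitonless wave packets: a sharp criterion for nonlinear spectral engineering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Peregrine soliton (PS) is the standard model of a rogue wave in the focusing nonlinear Schrödinger equation. Semiclassical theory and water tank experiments have shown that an approximate PS can form locally in a pulse that contains no solitons. We show that such a pulse can reproduce the PS, or a rational rogue wave of any order, *exactly*, at a prescribed position and over a window of arbitrary length $\ell$. We also determine which radiation spectra allow this. If $w(\lambda)$ is the energy density of the continuous spectrum and the background has unit amplitude, the condition is $\int w(\lambda)(1+\lambda^2)^{-1}d\lambda\ge4\ell$. It is necessary up to $O(\log\ell)$, and sufficient up to a bounded adjustment of the spectral energy. The same criterion holds with any fixed finite set of solitons. The least energy required is therefore $4\ell+O(\log\ell)$, four times the energy in the window. Exact solitonless synthesis persists in the Dysthe equation at sufficiently small steepness.

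## I. Introduction

Rogue waves in deep water, optical fibers and ultracold gases are commonly modeled by the rational solutions of the focusing nonlinear Schrödinger equation (NLS) [1,2]. The simplest is the PS, whose peak is three times its background. These solutions have infinite energy, so a finite wave packet can reproduce them only locally.

Bertola and Tovbis [3] proved that a local PS regularizes the gradient catastrophe of a semiclassical pulse, whatever its solitonic content. Tikan *et al.* [4] turned this into an experimental method. They varied the chirp of a hyperbolic secant pulse, whose inverse scattering transform (IST) spectrum is known [5], and thereby moved the compression point along a water tank. They observed a PS-like wave even for solitonless data, in agreement with simulations of the Dysthe equation. The underlying theory is asymptotic in the dispersion parameter $\epsilon$. It gives the first-order PS, with error $O(\epsilon^{1/5})$, on a window holding an $O(\epsilon)$ fraction of the pulse energy.

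Later work addresses related questions. Agafontsev *et al.* [6] approximate the PS and higher-order breathers by multisoliton solutions. Bertola and Tovbis [7] study soliton condensates of minimal intensity. Bilman, Laurens and Miller [8] show that rogue waves of infinite order have a transmission coefficient generated by a single real spectral point. To our knowledge, it has not been determined which radiation spectra can produce a given rogue wave, or at what energy.

In this paper we answer both questions for exact reproduction on a window. We give a synthesis formula for the scattering data and prove a matching obstruction. We then consider finite tolerance and higher-order nonlinear effects. All results are analytical, and the proofs are in the Methods section.

## II. Results

### A. Nonlinear spectrum and rogue wave profiles

We write the NLS as
$$iq_t+q_{xx}+2|q|^2q=0. \tag{1}$$
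In a water tank, $t$ is the propagation distance and $x$ is the retarded time. The semiclassical variables of [4] are $\tau=\epsilon x$ and $\xi=2\epsilon t$. The associated scattering problem is
$$Y_x=UY,\qquad U=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix}. \tag{2}$$
The solution that behaves as $(e^{-i\lambda x},0)^T$ at $-\infty$ behaves as $(ae^{-i\lambda x},be^{i\lambda x})^T$ at $+\infty$. The reflection coefficient is $r=b/a$.

By a *wave packet* we mean a Schwartz function $q$ for which $a(\lambda)$ has no real zeros and only simple zeros in the upper half-plane $\mathbb C_+$. The set $\Lambda=\{\lambda_1,\dots,\lambda_N\}$ of these zeros is its solitonic content. The packet is *solitonless* if $\Lambda$ is empty. Its radiative content is
$$w(\lambda)=\frac1\pi\log\big(1+|r(\lambda)|^2\big).$$
Both $\Lambda$ and $w$ are conserved, and the energy is
$$M=\int|q|^2dx=4\sum_j\operatorname{Im}\lambda_j+\int w\,d\lambda. \tag{3}$$

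A *rogue wave profile of order $n$* is a function $P=P_n$ obtained from $P_0=1$ by $n$ Darboux steps
$$P_j=P_{j-1}+\frac{4y_1\bar y_2}{|y_1|^2+|y_2|^2}. \tag{4}$$
Here $(y_1,y_2)^T$ is any nonzero solution of (2) with $q=P_{j-1}$ and $\lambda=i$. The choice $(1+2x,1-2x)^T$ gives the PS at maximum compression, $P_1=-1+4/(1+4x^2)$. Up to a constant phase, the class contains the standard rational rogue waves of all orders at any fixed $t$ [9].

### B. Spectral criterion for the exact emergence of a rogue wave

Define
$$S[w]=\int_{\mathbb R}\frac{w(\lambda)}{1+\lambda^2}\,d\lambda .$$

**Theorem 1.** *Fix a rogue wave profile $P$ of order $n$, a set $\Lambda\subset\mathbb C_+$ of $N\ge0$ points, and $R>0$. There are constants $C$ and $\ell_0$, depending only on these data, such that the following holds for $\ell\ge\ell_0$.*

*(a) If a wave packet with solitonic content $\Lambda$ equals $P$ on $|x|\le\ell/2$, then*
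$$S[w]\ge4\ell-(2n+4N+9)\log\ell-C. \tag{5}$$

*(b) Let $W\ge0$ be any smooth function supported in $[-R,R]$ with $S[W]\ge4\ell$, and let $(x_0,t_0)$ be any point. There is a wave packet with solitonic content $\Lambda$ and $\int|w-W|\,d\lambda\le C$ whose evolution under (1) satisfies*
$$q(x,t_0)=P(x-x_0)\qquad\text{for }|x-x_0|\le\ell/2. \tag{6}$$

The constant in (b) does not depend on $W$ or $\ell$, while the energy of $W$ is at least $4\ell$. Thus the solitonic content is prescribed exactly, and the radiative content up to a relative error $O(1/\ell)$. The scattering data are given by Eq. (16) below.

Since (1) is local, (6) implies that all $t$-derivatives of $q$ also agree with those of the exact rogue wave inside the window at $t_0$. A solitonless solution decays as $|t-t_0|^{-1/2}$ [10]. For $\Lambda=\emptyset$ and large $t_0$, the rogue wave therefore arises from an input of arbitrarily small amplitude.

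Scaling and Galilean invariance extend the criterion to a background $a_0e^{-2i\lambda_cx}$. Up to a logarithmic correction, the longest window that a spectrum $W$ can support is
$$\ell_*=\frac14\int\frac{W(\lambda)\,d\lambda}{(\lambda-\lambda_c)^2+a_0^2}. \tag{7}$$
This length does not depend on the order of the rogue wave.

### C. Minimal energy and comparison with the chirped pulse

**Corollary 2.** *The infimum $M_{\min}$ of the energy over wave packets with solitonic content $\Lambda$ that equal $P$ on $|x|\le\ell/2$ satisfies*
$$4\ell-C\log\ell\le M_{\min}\le4\ell+C .$$

The lower bound follows from (3) and (5). For the upper bound, take $W$ supported in $|\lambda|\le\ell^{-1/2}$ with $\int W=4\ell+4$. Then $S[W]\ge4\ell$, and Theorem 1(b) applies.

The window itself holds energy $\ell+o(\ell)$. Asymptotically, *at most one quarter of the energy of a solitonless packet can lie in the rogue wave and its background, and this fraction is attained.*

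If $M\le4\ell+O(\log\ell)$, then (5) gives $\int w\lambda^2(1+\lambda^2)^{-1}d\lambda=O(\log\ell)$. The spectrum of an optimal packet thus concentrates at $\lambda=0$, and $\ell^{-1}\log a\to-2i/\lambda$. This is the form found in [8] for rogue waves of infinite order.

Consider the solitonless pulse used in [4], $\operatorname{sech}\tau\,\exp(-i\mu\epsilon^{-1}\log\cosh\tau)$ with $\mu=2$. The Gamma-function formula of [5] gives
$$e^{\pi w}=\frac{\cosh(2\pi\lambda/\epsilon)+\cosh(2\pi/\epsilon)}{\cosh(2\pi\lambda/\epsilon)+1}.$$
Hence $w=(2/\epsilon)\max(1-|\lambda|,0)$ up to $O(\epsilon)$ in $L^1$, and $M=2/\epsilon$. The local PS produced by this pulse has background $a_0=2$ [4]. For that background, (7) gives
$$\epsilon\,\ell_*=\tfrac12\Big(\arctan\tfrac12-\log\tfrac54\Big)\approx0.120 .$$

As $\epsilon\to0$, the same spectrum, changed by a relative amount $O(\epsilon)$, therefore supports an exact rogue wave of any fixed order on a window of this length in $\tau$. The window holds about 24% of the energy, and no asymptotically longer window is possible. The gradient catastrophe mechanism gives an approximate PS on a window of length $O(\epsilon)$.

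### D. Finite tolerance and higher-order effects

The criterion survives a fixed measurement tolerance, with the loss of essentially a factor of two.

**Proposition 3.** *Let $0<\delta\le1$. If a solitonless packet satisfies $|q-P|\le\delta$ on $|x|\le\ell/2$, then $S[w]\ge(2-8\sqrt\delta)\ell-C(P,\delta)$.*

After conjugation and rescaling, the Dysthe equation used in [4,11] reads
$$q_t=iq_{xx}+2i|q|^2q+\nu\,\mathcal N(q),\qquad \mathcal N(q)=6|q|^2q_x+2q(|q|^2)_x+iq\,\mathcal H(|q|^2)_x. \tag{8}$$
Here $\mathcal H$ is the Hilbert transform, and $\nu$ is proportional to the wave steepness.

**Proposition 4.** *Let $q_f$ be a solitonless packet, for instance the field at $t_0$ in Theorem 1(b), and let $t_0>0$. For all sufficiently small $\nu$, Eq. (8) has a solution in $C([0,t_0];H^{5/2})$ with $q(\cdot,t_0)=q_f$. For every $t\in[0,t_0]$, this solution is integrable and its coefficient $a$ has no zeros in $\operatorname{Im}\lambda\ge0$.*

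Thus solitonless data also produce the exact profile (6) in the Dysthe equation.

## III. Discussion

Three conclusions follow.

(i) Solitonless data generate rogue waves of every order exactly, at a freely chosen position.

(ii) One weighted integral of the radiation spectrum determines how long a window can be reproduced.

(iii) Removing the solitons costs a factor of four in energy, since simply truncating $P$ costs only $\ell+o(\ell)$.

The results have three limitations. First, the match is exact at the distance $t_0$ and inside the window only. The compensating radiation outside it is controlled in energy but not in amplitude, and it may be higher than the rogue wave. Second, for a small fixed tolerance we locate the optimal constant only between $2-8\sqrt\delta$ and $4$. Third, the admissible steepness in Proposition 4 depends on the packet, and we do not claim that it covers the conditions of [4].

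## IV. Methods

Unless stated otherwise, constants depend only on $P$, $\Lambda$ and $R$, and $\ell$ is large.

### A. Scattering theory

We use three standard facts [12–14].

*Trace formula.* For a wave packet, $a=B/E_w$ in $\mathbb C_+$, where
$$B=\prod_j\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j},\qquad E_w=\exp\Big(\frac1{2i}\int\frac{w(s)\,ds}{s-\lambda}\Big).$$
The function $h=\log|E_w|$ is harmonic and nonnegative, with boundary values $\pi w/2$. Directly from the formula,
$$h(i)=\tfrac12S[w],\qquad h(i\eta)/\eta\ \text{ is nonincreasing in }\eta>0. \tag{9}$$

*Inverse problem.* Any Schwartz function $r$, distinct points $\lambda_j\in\mathbb C_+$ and nonzero norming constants $c_j$ are the scattering data of a unique wave packet. Evolution multiplies $r$ by $e^{4i\lambda^2t}$ and $c_j$ by $e^{4i\lambda_j^2t}$.

*Marchenko equation.* The potential on $x>0$ is uniquely determined by the values for $y>0$ of
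$$F(y)=\frac1{2\pi}\int_{\mathbb R}re^{i\lambda y}d\lambda-i\sum_jc_je^{i\lambda_jy}.$$
For any smooth compactly supported potential the same holds with $F=\frac1{2\pi}\int re^{i\lambda y}d\lambda$, taken along a horizontal line above all zeros of $a$. On that line $r$ decays rapidly.

Let $T(x_2,x_1)$ be the transfer matrix of (2). Since $\partial_x|e^{i\lambda x}Y|^2=-4\operatorname{Im}\lambda\,|e^{i\lambda x}Y_2|^2$, the matrix $e^{i\lambda(x_2-x_1)}T(x_2,x_1)$ is a contraction for $x_2\ge x_1$ and $\operatorname{Im}\lambda\ge0$. Splitting the line at $\pm\ell/2$ gives
$$a=e^{i\lambda\ell}\,v_+^T\,T(\ell/2,-\ell/2)\,v_-, \tag{10}$$
where the vectors $v_\pm(\lambda)$ are analytic in $\mathbb C_+$ and have norm at most one.

The ratio $\zeta=Y_2/Y_1$ satisfies
$$\zeta_x=2i\lambda\zeta-\bar q-q\zeta^2. \tag{11}$$
For $\operatorname{Im}\lambda\ge0$ this implies $(\arctan|\zeta|)_x\le|q|$.

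### B. Darboux structure of the profiles

Let $k=\sqrt{\lambda^2+1}$, with $k\sim\lambda$ at infinity and the cut along $[0,i]$, so that $\operatorname{Im}k\ge0$ in $\mathbb C_+$. Put
$$m=i(\lambda-k),\qquad \kappa=\frac{1+m}{1-m}.$$
Then $|m|\le1$, $m=O(1/\lambda)$, $\operatorname{Re}\kappa\ge0$ and $\kappa^2=(\lambda-i)/(\lambda+i)$. For $q=1$, with $U=U_0$, the vector $e^{-ikx}(1,m)^T$ solves (2), and the transfer matrix over a length $x$ is
$$T_0(x)=I\cos kx+U_0\,\frac{\sin kx}{k}.$$

Step (4) maps solutions of (2) to solutions through multiplication by $D_j=(\lambda+i)I-2i\Pi_j(x)$, where $\Pi_j$ is the orthogonal projection onto the seed $(y_1,y_2)^T$. With $D=D_n\cdots D_1$, the transfer matrix of $P$ is
$$T(x_2,x_1)=D(x_2)\,T_0(x_2-x_1)\,D(x_1)^{-1}. \tag{12}$$

The Taylor coefficients of $T_0(x)$ at $\lambda=i$ are polynomials in $x$. By induction using (12), every seed and every $P_j$ is rational in $x$.

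Suppose $P_{j-1}\to\sigma=\pm1$ at infinity. A rational solution of (11) cannot be unbounded there, because then $\zeta_x=o(\zeta^2)$. At $\lambda=i$ its limit must solve $(\zeta+\sigma)^2=0$. Hence the seed ratio is $-\sigma+O(1/x)$, and (4) gives $P_j=-\sigma+O(1/x)$. In particular,
$$P=(-1)^n+O(1/x),\qquad x\to\pm\infty .$$

### C. Necessity of the criterion

We prove Theorem 1(a). The idea of differentiating a ratio to remove a branch cut is borrowed from the Wronskian proof of Nevanlinna's second main theorem [15]. By (9) we may assume that $\Delta=2\ell-h(i)\ge0$.

*Step 1: a two-term representation.* The matrix $D/(\lambda+i)^n$ and its adjugate are contractions in $\mathbb C_+$, and its determinant is $\kappa^{2n}$. By (10) and (12),
$$A:=\kappa^{2n}a=e^{i\lambda\ell}u_+^TT_0(\ell)u_-,$$
with $u_\pm$ analytic and of norm at most one. Put $\alpha=u_+^Tu_-$ and $\gamma=u_+^TU_0u_-$, so that $|\alpha|\le1$ and $|\gamma|\le1+|\lambda|$. Then
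$$A=f(\lambda,k)+f(\lambda,-k),\qquad f(\lambda,k)=\tfrac12e^{i(\lambda+k)\ell}(\alpha-i\gamma/k).$$

On the two-sheeted surface of $k$ over $\mathbb C_+$, the meromorphic function $\Phi=f/A$ satisfies $\Phi(\lambda,k)+\Phi(\lambda,-k)=1$. Its derivative $\Phi'=d\Phi/d\lambda$ is therefore odd in $k$, and
$$Q=k^3e^{-2i\lambda\ell}\,B\,A\,\Phi'$$
is a single-valued function of $\lambda$.

*Step 2: a polynomial bound on $Q$.* Write $E=E_w$. Since $A'/A=2in/k^2+B'/B-E'/E$, differentiation gives
$$\begin{aligned}Q=\tfrac12e^{i(k-\lambda)\ell}B\Big\{&i\ell k(k+\lambda)(k\alpha-i\gamma)+k^3\alpha'-ik^2\gamma'+i\lambda\gamma\\&-(k\alpha-i\gamma)\big[2in+k^2(B'/B-E'/E)\big]\Big\}.\end{aligned}$$
This expression is locally bounded, so $Q$ is analytic in $\mathbb C_+$.

In the half-plane $\operatorname{Im}\lambda\ge1/\ell$, Cauchy's estimates give $|\alpha'|\le C\ell$ and $|\gamma'|\le C\ell|\lambda+i|$. For real $s$ we have $|s+i|\le2|s-\lambda||\lambda+i|/\operatorname{Im}\lambda$. Hence
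$$|E'/E|\le\frac12\int\frac{w\,ds}{|s-\lambda|^2}\le\frac{4h(i)|\lambda+i|^2}{(\operatorname{Im}\lambda)^2}\le8\ell^3|\lambda+i|^2 .$$
It follows that $|Q|\le C\ell^3|\lambda+i|^5e^{\ell\operatorname{Im}(\lambda-k)}$.

The last factor is at most $e^\ell$ everywhere, and at most $e$ on the line $\operatorname{Im}\lambda=1/\ell$. The maximum principle for the bounded function $Q/(\lambda+i)^5$ gives
$$|Q|\le C\ell^3|\lambda+i|^5\qquad(\operatorname{Im}\lambda\ge1/\ell). \tag{13}$$

*Step 3: passing to the other sheet.* Let the path $\Gamma$ descend the ray $\lambda=1/\ell+i\eta$, $\eta\ge1$, go once around the circle $|\lambda-i|=1/\ell$, and return along the ray on the second sheet. At its start $f\to0$ and $A\to1$, so $\Phi\to0$. At its end $\Phi\to1$. Thus
$$1=\int_\Gamma\Phi'\,d\lambda=\int_\Gamma\frac{Q\,e^{2i\lambda\ell}E}{k^3\kappa^{2n}B^2}\,d\lambda. \tag{14}$$

The path stays at distance at least $1/\ell$ from $i$ and from $\Lambda$. On it, therefore, $|k^3\kappa^{2n}B^2|^{-1}\le C\ell^{3/2+n+2N}$.

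Harnack's inequality, (9) and $h(i)\le2\ell$ give $h\le\eta\,(h(i)+C_1)$ on the ray and $h\le h(i)+C_1$ on the circle. Hence $|e^{2i\lambda\ell}E|$ is at most $e^{-(\Delta-C_1)\eta}$ on the ray and at most $Ce^{-\Delta}$ on the circle.

Either $\Delta\le C_1+1$, or (13) and (14) yield $1\le C\ell^{n+2N+9/2}e^{-\Delta}$. Since $S[w]=4\ell-2\Delta$, both cases give (5). ∎

### D. Synthesis of the scattering data

We prove Theorem 1(b). We keep the Marchenko kernel of the target on a half-line and extend it to the other half-line with a prescribed spectral weight, in the spirit of Nehari's extension problem [16].

Translate the window to $[0,\ell]$ and set $L=\ell+1/8$. Choose a smooth compactly supported $q_0$ that equals the translated $P$ on $[0,\ell]$, equals it times a fixed cutoff on $[\ell,L]$, and vanishes for $x\ge L$. Then $\int_\ell^L|q_0|\le1/4$. Write $E=E_W$ and $h=\log|E|$, so that $h(i)\ge2\ell$.

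*Step 1: the reflection at the right edge.* Let $\Omega$ be $\mathbb C_+$ with the slit $[0,i]$ and the disk $|\lambda-i|\le1/\ell$ removed. Let $\zeta_*$ be the solution of (11) for $q_0$ on $[0,L]$ which, on $[0,\ell]$, is the component ratio of $D(x)(1,m)^T$. We claim that $\zeta_*(L,\cdot)$ is analytic in $\Omega$, continuous up to each side of the boundary, and satisfies
$$|\zeta_*(L,\lambda)|\le C/(1+|\lambda|). \tag{15}$$

Evaluate $D_j\cdots D_1(1,m)^T$ at $x=\ell$, and expand it in the basis $(1,-\sigma_j)^T$, $(1,\sigma_j)^T$, where $\sigma_j=(-1)^j$. Let $\rho_j$ be the second coefficient divided by the first. Then $\rho_0=\kappa$.

Suppose $\rho_j=\kappa+O(1/\ell)$. By Sec. B, the next seed is parallel to the first basis vector up to $O(1/\ell)$. The matrix $D_{j+1}$ multiplies the seed component by $\lambda-i$ and the orthogonal component by $\lambda+i$. Also, the two basis vectors exchange roles when $j$ increases. Therefore
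$$\rho_{j+1}=\frac{\kappa^2}{\kappa+O(1/\ell)}+O(1/\ell)=\kappa+O(1/\ell),$$
where we used $(2\ell+1)^{-1/2}\le|\kappa|\le1$ on $\overline\Omega$.

Since $\operatorname{Re}\kappa\ge0$, we obtain $\zeta_*(\ell)=\sigma_n(\rho_n-1)/(\rho_n+1)=\sigma_nm+O(1/\ell)$, and so $|\zeta_*(\ell)|\le2$. The bound on $(\arctan|\zeta|)_x$ then gives $|\zeta_*|\le5$ on $[\ell,L]$. This proves analyticity and boundedness.

For large $\lambda$ we have $D=\lambda^n(I+O(1/\lambda))$, so $\zeta_*=O(1/\lambda)$ on $[0,\ell]$. On $[\ell,L]$,
$$\zeta_*(x)=e^{2i\lambda(x-\ell)}\zeta_*(\ell)-\int_\ell^xe^{2i\lambda(x-x')}(\bar q_0+q_0\zeta_*^2)\,dx'.$$
Integrating the $\bar q_0$ term by parts and applying Gronwall's inequality proves (15).

*Step 2: comparison with the truncated target.* Let $\zeta_0$ be the component ratio of the left Jost solution of $q_0$. Its reflection coefficient is $r_0=\zeta_0(L)e^{-2i\lambda L}$. Put $r_*=\zeta_*(L)e^{-2i\lambda L}$.

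Fix a large $K$, above $\Lambda$ and above $\max|q_0|$. Let $\mathbb H$ be the Hardy space $H^2$ of the half-plane $\operatorname{Im}\lambda>K$. In that half-plane, (11) preserves the disk $|\zeta|\le1$, and the argument above gives $\zeta_0=O(1/\lambda)$, with a constant that may depend on $\ell$. Subtracting the two equations (11) gives
$$r_*-r_0=\big(\zeta_*(0)-\zeta_0(0)\big)\exp\Big(-\int_0^Lq_0(\zeta_*+\zeta_0)\,dx\Big)\in\mathbb H .$$

*Step 3: the weighted kernel.* Define
$$G(y)=\frac1{2\pi}\int_{\operatorname{Im}\lambda=K}\frac{r_0}{E}\,e^{i\lambda y}d\lambda .$$
This function is smooth. It vanishes for $y>2L$, because $\zeta_0(L)/E\in\mathbb H$. We claim that $\|G\|_{L^2(0,\infty)}\le C$, uniformly in $\ell$ and $W$.

For $y>0$, Step 2 allows us to replace $r_0$ by $r_*$. By (15), the contour can then be moved to $\partial\Omega$. There
$$|r_*/E|=|\zeta_*(L)|\,e^{2L\operatorname{Im}\lambda-h(\lambda)} .$$

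- On the real axis, $h\ge0$. By (15) and Plancherel's theorem, this part contributes at most $C$ to the norm.
- On the slit, (9) gives $h(i\eta)\ge\eta h(i)\ge2\ell\eta$. Hence $|r_*/E|\le C$.
- On the circle, Harnack's inequality gives $h\ge2\ell-4$, while $2L\operatorname{Im}\lambda\le2\ell+3$. Again $|r_*/E|\le C$.

Finally, $\|e^{i\lambda y}\|_{L^2(0,\infty)}=(2\operatorname{Im}\lambda)^{-1/2}$ is integrable along the slit and the circle. This proves the claim.

*Step 4: the scattering data.* Choose a smooth cutoff $\chi$ equal to one for $y\ge0$, and vanishing so close to the left of zero that $\|\chi G\|_{L^2(-\infty,0)}\le1$. Set
$$\tilde b(\lambda)=\int\chi G\,e^{-i\lambda y}dy .$$
Then $\tilde b$ is entire, Schwartz on horizontal lines, and $\|\tilde b\|_{L^2(\mathbb R)}\le C$. Moreover $\tilde b-r_0/E\in\mathbb H$, because it is the transform of $(\chi-1)G$, which is supported in $y\le0$.

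Enlarge $R$ so that all $|\lambda_j|\le R$. Fix a smooth $g\ge0$ with unit integral, supported in $(-1/(2R),0)$, and let $\beta(\lambda)=\int ge^{-i\lambda y}dy$. Then $\beta\in\mathbb H$, and $|\beta|\ge1/2$ for $|\lambda|\le R$, $\operatorname{Im}\lambda\ge0$. For a phase $\theta$ to be chosen, define
$$r=EZ,\qquad Z=\tilde b+\beta\Big(e^{i\theta}+\sum_j\frac1{\lambda-\lambda_j}\Big),\qquad c_j=E(\lambda_j)\beta(\lambda_j). \tag{16}$$

Since $W$ is smooth and compactly supported, $E$ is bounded in $\mathbb C_+$ and all its derivatives are bounded on $\mathbb R$. Thus $r$ is Schwartz, and $c_j\ne0$. Let $q$ be the wave packet with these data. Its solitonic content is exactly $\Lambda$.

The $c_j$ are the residues of $r$, so the Marchenko kernel of $q$ is $\frac1{2\pi}\int_{\operatorname{Im}\lambda=K}re^{i\lambda y}d\lambda$. Since $r-r_0\in\mathbb H$, this kernel equals that of $q_0$ for $y>0$. Therefore $q=q_0$ for $x\ge0$, and $q$ has the required profile on $[0,\ell]$.

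*Step 5: the radiative content.* On the real axis $|E|^2=e^{\pi W}$, so
$$\pi(w-W)=\log\big(|E|^{-2}+|Z|^2\big).$$
The positive part is at most $|Z|^2$, whose integral is at most $C$. The negative part vanishes outside $[-R,R]$, where $|E|=1$. Inside that interval it is at most $2\log^+(1/|Z|)$.

At each such $\lambda$ we have $|Z|\ge\frac12|\sin(\theta-\theta_\lambda)|$ for some $\theta_\lambda$ independent of $\theta$. The average of $\log^+(1/|Z|)$ over $\theta$ is therefore at most $2\log2$. By Fubini's theorem, some $\theta$ gives $\int|w-W|\,d\lambda\le C$.

*Step 6: the position.* Multiply $r$ by $\exp[-2i\lambda(x_0-\ell/2)-4i\lambda^2t_0]$, and each $c_j$ by the same factor at $\lambda_j$. This changes neither $\Lambda$ nor $w$, and the resulting solution satisfies (6). ∎

### E. Finite tolerance

We prove Proposition 3. Outside an interval depending only on $P$ and $\delta$, we have $|q-\sigma_n|\le2\delta$ within the window. At $\lambda=i$, the matrix $U$ for $q=\sigma_n$ is unitarily equivalent to $\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$.

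In that basis, conjugate by $\operatorname{diag}(\sqrt\delta,1)$. The matrix $U$ for $q$ then has norm at most $2\sqrt\delta+2\delta/\sqrt\delta=4\sqrt\delta$. Consequently
$$\log\|T(\ell/2,-\ell/2)\|\le4\sqrt\delta\,\ell+C(P,\delta)\qquad\text{at }\lambda=i .$$
By (10), $S[w]=-2\log|a(i)|\ge2\ell-2\log\|T\|$, which is the assertion. ∎

### F. The Dysthe equation

We prove Proposition 4 by solving (8) backward from $q_f$. On a $t$-interval of length $t_1\le1$, let
$$\|u\|_X=\|u\|_{L^\infty_tH^{5/2}}+\|u_{xxx}\|_{L^\infty_xL^2_t}+\|u\|_{L^2_xL^\infty_t}.$$
We use the local smoothing and maximal function estimates of Kenig, Ponce and Vega [17]. They imply that a solution of $u_t-iu_{xx}=f$, with data $u_0$ and $f_{xx}=f_1+f_2$, satisfies
$$\|u\|_X\le C\big(\|u_0\|_{H^{5/2}}+\|f\|_{L^1_tH^1}+\|f_1\|_{L^1_xL^2_t}+\|f_2\|_{L^1_tH^{1/2}}\big).$$

For $f=\mathcal N(u)$, put in $f_1$ the terms in which three derivatives fall on one factor. Up to conjugations they have the form $u\,J(u\,u_{xxx})$, with $J$ the identity or $\mathcal H$. Since $J$ is bounded on $L^2_{x,t}$,
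$$\|f_1\|_{L^1_xL^2_t}\le C\|u\|_{L^2_xL^\infty_t}^2\|u_{xxx}\|_{L^\infty_xL^2_t}.$$
In each remaining term, at most one factor carries two derivatives. The inclusion $H^1\cdot H^{1/2}\subset H^{1/2}$ gives $\|f_2\|_{H^{1/2}}\le C\|u\|^3_{H^{5/2}}$. Similarly, $\|f\|_{H^1}\le C\|u\|^3_{H^{5/2}}$.

These bounds are trilinear. The Duhamel map of (8) is therefore a contraction on a ball of radius $\rho$, comparable to the norm of the data, whenever $(t_1+\nu)\rho^2$ is small. Its fixed point is Lipschitz in the data and in $\nu$.

The NLS solution $q^0$ through $q_f$ is bounded in $H^{5/2}$ on $[0,t_0]$. Finitely many steps thus give a solution $q^\nu$ on that interval with $\|q^\nu-q^0\|_{H^{5/2}}=O(\nu)$.

Equation (8) has the conservation law
$$\partial_t|q|^2+\partial_x\big(2\operatorname{Im}(\bar qq_x)-5\nu|q|^4\big)=0 .$$
Integrating it against truncations of $x^2$ bounds $\|xq^\nu\|_{L^2}$ uniformly for small $\nu$. Interpolation then gives $\|q^\nu-q^0\|_{L^1}=O(\nu^{1/2})$.

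Duhamel's formula and the contraction property of Sec. A give $|a[q^\nu]-a[q^0]|\le\|q^\nu-q^0\|_{L^1}$ for $\operatorname{Im}\lambda\ge0$. The coefficient $a[q^0]=a[q_f]$ is bounded away from zero there. Hence so is $a[q^\nu]$ for small $\nu$. ∎
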